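\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dfpt}{dfpt}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
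\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The defect of the F-pure threshold via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of the F-pure threshold of a local ring $(R,\m)$ is the number
$\dim(R)-\fpt(\m)$. De Stefani, N\'u\~nez-Betancourt, and Smirnov proved that it is
upper semi-continuous, stratifies $\QQ$-Gorenstein schemes, has a global version, and
obeys Bertini theorems. We give a short proof of all four statements. It rests on a
computation of the nilpotency index of a diagonal ideal and on two pigeonhole arguments.
It needs no presentation by a regular ring, no axiomatic Bertini theorem, and no
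ascending chain condition for thresholds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

F-purity goes back to the work of Hochster and Roberts \cite{HR}. Takagi and Watanabe
\cite{TW} made it quantitative by introducing the F-pure threshold, a counterpart in prime
characteristic of the log canonical threshold. For an F-pure local ring $(R,\m)$, the
threshold $\fpt(R)\coloneqq\fpt(\m)$ records how deep inside $\m$ an element can lie and
still split off from a Frobenius pushforward.

As a function on a scheme, $\fpt$ is not semi-continuous in either direction. De Stefani,
N\'u\~nez-Betancourt, and Smirnov \cite{DNS} discovered that the right function to consider
is the \emph{defect of the F-pure threshold}
\[
\dfpt(R)\coloneqq\dim(R)-\fpt(R).
\]
This article gives a simpler proof of their main theorem, in the following form.

\begin{theoremx}[{cf.\ \cite[Theorem A]{DNS}}]\label{ThmA}
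The following hold for an F-pure, locally F-finite scheme $X$ of characteristic $p>0$.
\begin{enumerate}
\item The function $x\mapsto\dfpt(\OO_{X,x})$ is upper semi-continuous
(Theorem~\ref{thm: semicont}).
\item If $X$ is $\QQ$-Gorenstein, then the level sets of this function are locally closed
and form a locally finite partition of $X$ (Theorem~\ref{thm: constructible}).
\item If $X=\Spec(R)$ is irreducible, then $\max_{x\in X}\dfpt(\OO_{X,x})$ equals an
invariant $\dfpt(R)$ that is defined directly from $R$, without localizing
(Theorem~\ref{thm: global}).
\item Let $X\subseteq\PP^n_\kk$ be quasi-projective over an algebraically closed field
$\kk$, and let $\lambda\in\RR$. If the defect is less than $\lambda$ at every point of $X$,
then the same is true of $X\cap H$ for a general hyperplane $H$. The maximum of the defect
on $X\cap H$ is at most its maximum on $X$ if $H$ is very general, or if $X$ is Gorenstein
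and $H$ is general (Corollary~\ref{cor: Bertini}).
\end{enumerate}
\end{theoremx}

The original statement also assumes that $X$ is Cohen--Macaulay in (2), irreducible in (4),
and normal in the Gorenstein case of (4). We will not need these hypotheses.

The proof in \cite{DNS} has three main ingredients. For (1) and (3), the ring is written as
a quotient of a regular ring \cite{Gabber}, and Fedder's colon ideals \cite{Fedder} are
measured by differential operators of bounded order and level. For (4), the axioms of
Cumino, Greco, and Manaresi \cite{CGM} are verified, which requires a study of flat
extensions and of geometric generic fibers. Finally, (2) and the Gorenstein case of (4)
depend on Sato's ascending chain condition \cite{Sato2}, whose proof uses test modules
and ultraproducts.

We replace the first ingredient by a formula on $R$ itself. Let $q=p^e$, let $b_e$ be the
integer whose ratio with $q$ approximates $\fpt$ (see \S\ref{ssect: fpt}), and let
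$\alpha(\p)$ be the size of a $p$-basis of the residue field at $\p$.

\begin{theoremx}[Theorem~\ref{thm: diagonal}]\label{ThmB}
Let $R$ be an F-finite F-pure ring, and let $\Delta$ be the diagonal ideal of
$R\otimes_{R^q}R$. Let $J_{e,n}(R)\subseteq R$ be the sum of the images of $\Delta^n$
under the maps $a\otimes b\mapsto\varphi(a)^qb$, where $\varphi\in\Hom_R(F^e_*R,R)$.
Then for every prime $\p$
\[
J_{e,n}(R)\not\subseteq\p\iff n\leq b_e(R_\p)+\alpha(\p)(q-1).
\]
\end{theoremx}

Parts (1) and (3) follow by passing to a monotone limit. The formula also provides a finite
stratification for each $e$. Counting exponents shows that every hyperplane transversal to
the strata is a good one, and this replaces the second ingredient. In place of the third we
prove that, for the maximal ideal, only finitely many thresholds can occur.

\begin{theoremx}[Theorem~\ref{thm: finite}]\label{ThmC}
Fix a prime $p$ and an integer $\mu$. The F-finite F-pure Gorenstein local rings of
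characteristic $p$ and embedding dimension at most $\mu$ have only finitely many values of
$\fpt$. The same holds for $\QQ$-Gorenstein rings if one also bounds the index and the
numbers of generators of the reflexive powers of the canonical module.
\end{theoremx}

\subsection{Overview of the paper}
Section~\ref{sect: prelim} states the results that we import: a formula of Kunz, the
injective hull criterion for splitting, and standard facts on canonical modules. No result
of \cite{DNS} is used.

Section~\ref{sect: diagonal} proves Theorem~\ref{ThmB}. The plan of approximating the defect
by semi-continuous functions, one for each $e$, comes from \cite{DNS}. There the quotients
of $S\otimes_{S^q}S$ by powers of the diagonal serve to study differential operators on an
ambient regular ring $S$; see also \cite{BJNB} for principal parts of singular rings. The
simplification comes from pairing the diagonal of $R$ with the maps $F^e_*R\to R$.

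Section~\ref{sect: finite} proves Theorem~\ref{ThmC}. Its mechanism, multiplication by $p$
combined with a Skoda-type identity (cf.\ \cite{HT}), is the one that Blickle,
Musta\c{t}\u{a}, and Smith used for the rationality of F-jumping numbers \cite{BMS}. Lengths
were used to control such numbers in \cite{HNW} and in \cite[Proposition~4.1]{Sato1}. We run
this mechanism on elements of the injective hull, where test ideals are not needed and the
bound is uniform in the ring. Unlike Sato's theorem, our result concerns only the maximal
ideal.

Section~\ref{sect: global} deduces Theorem~\ref{ThmA}. The global invariant is normalized as
in the work of De Stefani, Polstra, and Yao \cite{DPY}. Bertini theorems for F-purity and
for the F-signature were obtained in \cite{SZ} and \cite{CST}, both through \cite{CGM}. Our
argument is closer to the use of stratifications for the Hilbert--Samuel multiplicity (see,
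e.g., \cite[Appendix~C]{AB}), and it restricts maps to a divisor in the manner of
\cite{Fedder,Schwede}. Section~\ref{sect: last} treats two variants from \cite{DNS} that go
beyond Theorem~\ref{ThmA}.

\section{Preliminaries}\label{sect: prelim}

Unless they are explicitly constructed otherwise, rings are Noetherian, F-finite, and of
characteristic $p>0$, and schemes are covered by spectra of such rings. We always write
$q=p^e$.

\subsection{F-finite rings}
For $e\geq1$ we identify $\Hom_R(F^e_*R,R)$ with the set $\cC_e(R)$ of additive maps
$\varphi\colon R\to R$ such that $\varphi(a^qb)=a\varphi(b)$. This module commutes with
localization. The ring $R$ is \emph{F-pure} if and only if some $\varphi\in\cC_e(R)$ takes
the value $1$, for one or equivalently every $e$ \cite[Corollary~5.3]{HR}. Such a ring is
reduced.

For a point $x$ with residue field $k(x)$, define $\alpha(x)$ by
$[k(x):k(x)^p]=p^{\alpha(x)}$. Kunz \cite[Proposition~2.3]{Kunz} showed that
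\begin{equation}\label{eq: Kunz}
\alpha(\p)=\alpha(\p')+\dim(R_{\p'}/\p R_{\p'})\qquad\text{for primes }\p\subseteq\p'.
\end{equation}
Hence, on a Noetherian scheme $X$,
\[
\gamma(x)\coloneqq\dim(\OO_{X,x})+\alpha(x)
\]
is the largest value of $\alpha$ at the generic point of an irreducible component through
$x$. Thus $\gamma$ is upper semi-continuous, takes finitely many values, and is constant if
$X$ is irreducible.

\subsection{F-pure thresholds}\label{ssect: fpt}
Let $(R,\m)$ be an F-pure local ring. Its splitting ideals \cite{AE} are
\[
I_e(R)=\{f\in R\mid\varphi(f)\in\m\text{ for all }\varphi\in\cC_e(R)\}.
\]
They are proper and contain $\m^{[q]}$. We set
$b_e(R)=\max\{n\mid\m^n\not\subseteq I_e(R)\}$. The F-pure threshold $\fpt(R)$ of
\cite{TW} is the supremum of all $t\geq 0$ with $\lfloor t(q-1)\rfloor\leq b_e(R)$ for
$e\gg0$.

If $\m$ has $\mu$ generators, then $b_e(R)\leq\mu(q-1)$. Moreover
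$b_{e+1}(R)\geq p\,b_e(R)$, since $\varphi\pi(f^p)=\varphi(f)$ whenever $\pi\in\cC_1(R)$
satisfies $\pi(1)=1$. Therefore
\begin{equation}\label{eq: limit}
b_e(R)/q\ \text{ is non-decreasing in $e$ and converges to }\ \fpt(R)\leq\mu.
\end{equation}

For an $R$-module $M$, let $\cF^e(M)$ be its base change along the $e$-th Frobenius, and let
$\eta^q\in\cF^e(M)$ be the image of $\eta\in M$. The map $\eta\mapsto\eta^q$ is additive,
satisfies $(a\eta)^q=a^q\eta^q$, and is injective because $R$ is F-pure. Let $E$ be the
injective hull of $R/\m$, with socle generator $u$. A map from $R$ to a finite module splits
if and only if it is injective after tensoring with $E$ (see \cite[Lemma~1.6]{TW}). For the
map $R\to F^e_*R$ sending $1$ to $f$, this says that
\begin{equation}\label{eq: socle}
I_e(R)=\Ann_R(u^q).
\end{equation}

\subsection{Canonical modules}
Let $R$ satisfy $(S_2)$, be Gorenstein in codimension one, and have a canonical module
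$\omega$. Write $\omega^{(n)}$, $n\in\ZZ$, for the reflexive powers of $\omega$. We call a
scheme \emph{$\QQ$-Gorenstein} if it is covered by spectra of such rings, each with
$\omega^{(r)}\cong R$ for some $r\geq1$. This includes all Gorenstein schemes and all normal
$\QQ$-Gorenstein schemes, and $r$ may be divisible by $p$.

Suppose that $(R,\m)$ is also local of dimension $d$, and put $E_n=H^d_\m(\omega^{(n)})$. We
use the standard isomorphisms
\begin{equation}\label{eq: duality}
E_1\cong E,\qquad E_n\cong\Hom_R(\omega^{(1-n)},E),\qquad\cF^e(E_n)\cong E_{qn}.
\end{equation}
The first two are local duality together with
$\Hom_R(\omega^{(n)},\omega)\cong\omega^{(1-n)}$; see \cite{Aoyama,Hartshorne}. For the third
(cf.\ \cite{Watanabe}), the \v{C}ech complex shows that $\cF^e$ commutes with $H^d_\m$. The
natural map $\cF^e(\omega^{(n)})\to\omega^{(qn)}$ is bijective in codimension one, so it
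induces an isomorphism on $H^d_\m$.

\section{The diagonal and the defect of the F-pure threshold}\label{sect: diagonal}

\begin{definition}
Let $R$ be F-pure, let $P=R\otimes_{R^q}R$, and let $\Delta$ be the kernel of the
multiplication map $P\to R$. Each $\varphi\in\cC_e(R)$ gives a map
\[
\widetilde\varphi\colon P\to R,\qquad a\otimes b\mapsto\varphi(a)^q\,b,
\]
which is well defined because $a\mapsto\varphi(a)^q$ is $R^q$-linear. For $n\geq0$ we set
\[
J_{e,n}(R)=\sum_{\varphi\in\cC_e(R)}\widetilde\varphi(\Delta^n).
\]
\end{definition}

Since $\widetilde\varphi$ is linear over the right-hand factor, $J_{e,n}(R)$ is an ideal. It
commutes with localization, as $P$, $\Delta$, and $\cC_e(R)$ do. The ideal $\Delta$ is
generated by finitely many elements $1\otimes a-a\otimes1$, whose $q$-th powers vanish. So
$\Delta$ is nilpotent, and $J_{e,n}(R)=0$ for $n\gg0$.

\begin{theorem}\label{thm: diagonal}
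Let $R$ be an F-pure ring and $\p$ be a prime ideal. Then $J_{e,n}(R)\not\subseteq\p$ if and
only if
\[
n\leq N_e(\p)\coloneqq b_e(R_\p)+\alpha(\p)(q-1).
\]
\end{theorem}

\begin{proof}
We may assume that $(R,\m,k)$ is local and $\p=\m$. Since $\m^{[q]}\subseteq I_e(R)$, the
ring $A=R/I_e(R)$ is a finite-dimensional algebra over $k^q$: the $q$-th power of the
residue of $a\in R$ acts as $a^q$. Consider the quotient
\[
B=A\otimes_{k^q}k
\]
of $P$. The ideal $\Delta B$ is nilpotent and $B/\Delta B=R/(I_e(R)+\m)=k$. Hence $B$ is
local with maximal ideal $\Delta B$.

Each $\varphi\in\cC_e(R)$ induces a $k^q$-linear form $A\to k^q$, namely
$a\mapsto\varphi(a)^q\bmod\m$. By the definition of $I_e(R)$, no nonzero element of $A$ is
killed by all these forms, so they span the dual of $A$. Their base changes $B\to k$
therefore span the dual of $B$. These base changes are induced by the maps
$\widetilde\varphi\bmod\m$, and so
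\[
J_{e,n}(R)\not\subseteq\m\iff(\Delta B)^n\neq0.
\]

Now choose $a_1,\dots,a_\alpha\in A$ lifting a $p$-basis $\lambda_1,\dots,\lambda_\alpha$ of
$k$, where $\alpha=\alpha(\m)$. We have $k=k^q[T_1,\dots,T_\alpha]/(T_i^q-\lambda_i^q)_i$,
and $\lambda_i^q$ acts on $A$ as $a_i^q$. Setting $Y_i=T_i-a_i$, we get
\[
B\cong A[Y_1,\dots,Y_\alpha]/(Y_1^q,\dots,Y_\alpha^q).
\]
The last nonzero power of $\m A$ has exponent $b_e(R)$. Hence the last nonzero power of the
maximal ideal $(\m,Y_1,\dots,Y_\alpha)$ of $B$ has exponent $b_e(R)+\alpha(q-1)$.
\end{proof}

\begin{corollary}\label{cor: approx}
Let $X$ be a Noetherian F-pure scheme. The functions
\[
d_e(x)=d_e^X(x)\coloneqq\gamma(x)-\frac{N_e(x)}{q}
=\dim(\OO_{X,x})-\frac{b_e(\OO_{X,x})}{q}+\frac{\alpha(x)}{q}
\]
are upper semi-continuous, and each takes finitely many values. For every $x$, the sequence
$d_e(x)$ is non-increasing and converges to $\dfpt(\OO_{X,x})$.
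\end{corollary}

\begin{proof}
By Theorem~\ref{thm: diagonal}, the set $\{N_e\geq n\}$ is open for all $n$ and empty for
$n\gg0$. Thus $-N_e$, like $\gamma$, is upper semi-continuous with finitely many values. The
last assertion follows from \eqref{eq: limit}.
\end{proof}

\section{Denominators of F-pure thresholds}\label{sect: finite}

In this section $(R,\m)$ is an F-pure local ring and $\m=(x_1,\dots,x_\mu)$ with $\mu\geq1$.
A monomial of degree at least $\mu q$ in the $x_i$ has an exponent at least $q$, so
\begin{equation}\label{eq: pigeon}
\m^n=\m^{[q]}\,\m^{n-q}\qquad\text{for }n\geq\mu q.
\end{equation}

Let $M$ be a module in which every element is killed by a power of $\m$. The modules
$\cF^e(M)$ have the same property. For $0\neq\eta\in M$ put
$\ord(\eta)=\max\{n\mid\m^n\eta\neq0\}$. Then
\[
q\ord(\eta)\leq\ord(\eta^q)<q(\ord(\eta)+\mu).
\]
Indeed, $f\eta\neq0$ implies $f^q\eta^q\neq0$, which gives the first inequality. The second
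holds because $\m^{q(n+\mu)}\subseteq(\m^{n+1})^{[q]}$, by repeated use of
\eqref{eq: pigeon}. So $\ord(\eta^q)/q$ is non-decreasing in $e$ and bounded.

\begin{definition}
We set $v(\eta)=\lim_{e\to\infty}\ord(\eta^q)/q$ and $V(M)=\{v(\eta)\mid0\neq\eta\in M\}$.
By convention, $\ord(0)=v(0)=-\infty$.
\end{definition}

Clearly $v(\eta)\geq\ord(\eta)$ and $v(\eta^q)=q\,v(\eta)$. By \eqref{eq: limit} and
\eqref{eq: socle} we have $\fpt(R)=v(u)$. Consequently
\begin{equation}\label{eq: orbit}
p^e\fpt(R)\in V(\cF^e(E))\qquad\text{for all }e\geq0.
\end{equation}

\begin{lemma}\label{lem: count}
The image of $V(M)$ in $\RR/\ZZ$ has at most $\ell_R(0:_M\m^{\mu+1})$ elements.
\end{lemma}

\begin{proof}
Suppose that $v(\eta)>\mu$. For $e\gg0$ we have $\ord(\eta^q)\geq\mu q$, and then
\eqref{eq: pigeon} gives
\[
\ord(\eta^q)=q+\max_i\,\ord((x_i\eta)^q).
\]
In the limit, $v(\eta)-1=\max_iv(x_i\eta)\in V(M)$. Hence every element of $V(M)$ is
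congruent modulo $\ZZ$ to an element of $V(M)\cap[0,\mu]$.

The sets $M_t=\{\eta\in M\mid v(\eta)\leq t\}$ are submodules, because
$(a\eta+b\xi)^q=a^q\eta^q+b^q\xi^q$. If $t_1<\dots<t_s$ lie in $V(M)\cap[0,\mu]$, then
\[
0\subsetneq M_{t_1}\subsetneq\dots\subsetneq M_{t_s}\subseteq(0:_M\m^{\mu+1}),
\]
where the last inclusion follows from $\ord\leq v$. This bounds $s$ as claimed.
\end{proof}

\begin{theorem}\label{thm: finite}
Assume that $R$ is $\QQ$-Gorenstein with $\omega^{(r)}\cong R$, and that each of the modules
$\omega^{(1-n)}$, $1\leq n\leq r$, can be generated by $g$ elements. Let
$L=rg\binom{2\mu}{\mu}$. Then
\[
(p^j-p^i)\fpt(R)\in\ZZ\qquad\text{for some }0\leq i<j\leq L.
\]
In particular, $\fpt(R)$ and $\dfpt(R)$ lie in a finite set that depends only on $p$, $\mu$,
$r$, and $g$.
\end{theorem}

\begin{proof}
Up to isomorphism, $E_n$ depends only on $n$ modulo $r$. Hence
\begin{equation}\label{eq: periodic}
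V(E_n)\subseteq W\coloneqq V(E_1)\cup\dots\cup V(E_r)\qquad\text{for all }n\geq1.
\end{equation}
Since $\cF^e(E)\cong E_q$, it follows from \eqref{eq: orbit} that $p^e\fpt(R)\in W$ for all
$e\geq0$. For $1\leq n\leq r$, Matlis duality and \eqref{eq: duality} give
\[
\ell_R(0:_{E_n}\m^{\mu+1})=\ell_R\bigl(\omega^{(1-n)}/\m^{\mu+1}\omega^{(1-n)}\bigr)
\leq g\,\ell_R(R/\m^{\mu+1})\leq g\binom{2\mu}{\mu}.
\]
By Lemma~\ref{lem: count}, $W$ meets at most $L$ classes modulo $\ZZ$. So two of the $L+1$
numbers $p^e\fpt(R)$, $0\leq e\leq L$, differ by an integer. The last assertion follows
because $\fpt(R)$ and $\dim(R)$ lie in $[0,\mu]$.
\end{proof}

For a Gorenstein ring one can take $r=g=1$. This completes the proof of Theorem~\ref{ThmC}.

\section{The defect of the F-pure threshold on a scheme}\label{sect: global}

\subsection{Semi-continuity and constructibility}
Both properties are local, so it is enough to treat Noetherian schemes.

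\begin{theorem}\label{thm: semicont}
Let $X$ be a nonempty Noetherian F-pure scheme. For every $\lambda\in\RR$,
\[
\{x\in X\mid\dfpt(\OO_{X,x})<\lambda\}=\{x\in X\mid d_e(x)<\lambda\}\qquad\text{for }e\gg0.
\]
The function $x\mapsto\dfpt(\OO_{X,x})$ is upper semi-continuous and attains a maximum,
which equals $\lim_{e\to\infty}\max_{x\in X}d_e(x)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor: approx}, the set on the left is the increasing union of the open sets
on the right. So it is open, and the union stabilizes because $X$ is Noetherian.

Let $s$ be the supremum of the defect, which is at most $\max d_1$. The closed sets
$\{\dfpt\geq\lambda\}$ with $\lambda<s$ are nonempty and nested. They therefore have a common
point, and at that point the defect equals $s$. Finally, $\max d_e\geq s$ for all $e$, while
for $\lambda>s$ the first assertion gives $\max d_e<\lambda$ for $e\gg0$.
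\end{proof}

\begin{theorem}\label{thm: constructible}
Let $X$ be a Noetherian F-pure $\QQ$-Gorenstein scheme. Then $x\mapsto\dfpt(\OO_{X,x})$ takes
finitely many values, and its level sets are locally closed.
\end{theorem}

\begin{proof}
We may assume that $X=\Spec(R)$ with $\omega^{(r)}\cong R$. Choose $g$ such that the
$R$-modules $\omega^{(1-n)}$, $1\leq n\leq r$, have $g$ generators, and $\mu$ such that
$F_*R$ has $\mu$ generators. For every prime $\p$,
\[
\edim(R_\p)\leq\ell_{R_\p}(R_\p/\p^{[p]}R_\p)\leq\dim_{k(\p)}(F_*R\otimes_Rk(\p))\leq\mu.
\]
Thus Theorem~\ref{thm: finite} applies to all the rings $R_\p$ with the same $\mu$, $r$, and
$g$, and the defect takes finitely many values. For small $\varepsilon>0$, the level set of
$a$ is then $\{\dfpt<a+\varepsilon\}\smallsetminus\{\dfpt<a\}$. It is locally closed by
Theorem~\ref{thm: semicont}.
\end{proof}

\subsection{The global invariant}
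An irreducible affine F-pure scheme is reduced, so it is the spectrum of a domain.

\begin{theorem}\label{thm: global}
Let $R$ be an F-pure domain with fraction field $K$, and set
$N_e(R)=\max\{n\mid J_{e,n}(R)=R\}$. Then the limit in
\[
\dfpt(R)\coloneqq\log_p[K:K^p]-\lim_{e\to\infty}\frac{N_e(R)}{p^e}
\]
exists, and $\dfpt(R)=\max\{\dfpt(R_\p)\mid\p\in\Spec(R)\}$.
\end{theorem}

\begin{proof}
The function $\gamma$ is constant with value $\log_p[K:K^p]$, and $N_e(R)=\min_\p N_e(\p)$ by
Theorem~\ref{thm: diagonal}. Hence $\log_p[K:K^p]-N_e(R)/p^e=\max_\p d_e(\p)$, and
Theorem~\ref{thm: semicont} applies.
\end{proof}

This definition involves no choices. The invariant defined in \cite{DNS} through a
presentation of $R$ is shown there to equal the same maximum, so the two agree.

\subsection{Bertini theorems}
Along a regular subscheme on which $N_e$ is constant, the parameters of the subscheme must
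occur in a splitting with the largest possible exponent.

\begin{lemma}\label{lem: transversal}
Let $(R,\m)$ be an F-pure local ring, and let $\p\neq\m$ be a prime such that $R/\p$ is
regular and $N_e(\p)=N_e(\m)$. Suppose that the image of $h\in\m$ is part of a regular system
of parameters of $R/\p$. Then $R/(h)$ is F-pure and
\[
b_e(R/(h))\geq b_e(R)-(q-1).
\]
\end{lemma}

\begin{proof}
Write $\m=\p+(z_1,\dots,z_c)$ with $z_1=h$ and $c=\dim(R/\p)$, and let $b=b_e(R_\p)$. By
\eqref{eq: Kunz}, the equality $N_e(\p)=N_e(\m)$ means that
\[
b_e(R)=b+c(q-1).
\]
Every $\varphi\in\cC_e(R)$ extends to $R_\p$, so it maps $\p^{b+1}$ into $\p R_\p\cap R=\p$.
Hence $I_e(R)$ contains $\p^{b+1}$, and it also contains $z_1^q,\dots,z_c^q$.

The ideal $\m^{b_e(R)}$ is generated by products $fz_1^{a_1}\cdots z_c^{a_c}$ with $f\in\p^i$
and $i+a_1+\dots+a_c=b+c(q-1)$. One of them lies outside $I_e(R)$. For this product we have
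$i\leq b$ and $a_j\leq q-1$ for all $j$, which forces equality throughout. It therefore has
the form $h^{q-1}w$ with $w\in\m^{b_e(R)-(q-1)}$.

Choose $\varphi\in\cC_e(R)$ such that $\varphi(h^{q-1}w)$ is a unit. The map
$a\mapsto\varphi(h^{q-1}a)$ sends $(h)$ into $(h)$. So it induces an element of
$\cC_e(R/(h))$ that sends $w$ to a unit, and both assertions follow.
\end{proof}

For the rest of the section, $\kk$ is an algebraically closed field and
$X\subseteq\PP^n_\kk$ is an F-pure quasi-projective subscheme.

\begin{theorem}\label{thm: Bertini}
For every $e\geq1$ there is a dense open set $U_e\subseteq(\PP^n_\kk)^*$ such that, for every
hyperplane $H\in U_e$, the scheme $X\cap H$ is F-pure and $d_e^{X\cap H}\leq d_e^X$ on
$X\cap H$.
\end{theorem}

\begin{proof}
The level sets of $N_e$ and $\gamma$ are locally closed and finite in number. So we can
partition $X$ into finitely many smooth irreducible locally closed subvarieties $Z$ on which
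both functions are constant. The hyperplanes containing the projective tangent space of $Z$
at some point form a family of dimension at most $\dim Z+(n-\dim Z-1)<n$. Hence there is a
dense open set $U_e$ of hyperplanes that are transversal to every $Z$ and contain no
irreducible component of $X$. Such hyperplanes miss the strata of dimension zero.

Let $H\in U_e$, and let $y\in X\cap H$ be a closed point, lying in the stratum $Z$. We apply
Lemma~\ref{lem: transversal} to $R=\OO_{X,y}$, the prime $\p$ defining $Z$, and a local
equation $h$ of $H$. It shows that $R/(h)$ is F-pure, and as $y$ is arbitrary, so is
$X\cap H$. Since $\dim(R/(h))=\dim(R)-1$, it also gives
\[
d_e^{X\cap H}(y)-d_e^X(y)=-1+\frac{b_e(R)-b_e(R/(h))}{q}<0.
\]
An arbitrary point $x\in X\cap H$ specializes to a closed point $y$ of the same stratum. By
semi-continuity, $d_e^{X\cap H}(x)\leq d_e^{X\cap H}(y)\leq d_e^X(y)=d_e^X(x)$.
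\end{proof}

\begin{corollary}\label{cor: Bertini}
Let $s=\max_{x\in X}\dfpt(\OO_{X,x})$.
\begin{enumerate}
\item Let $\lambda\in\RR$. For a general hyperplane $H$, every $x\in X\cap H$ with
$\dfpt(\OO_{X,x})<\lambda$ satisfies $\dfpt(\OO_{X\cap H,x})<\lambda$.
\item For a very general $H$, we have $\dfpt(\OO_{X\cap H,x})\leq\dfpt(\OO_{X,x})\leq s$ for
all $x\in X\cap H$.
\item If $X$ is Gorenstein, then for a general $H$ we have $\dfpt(\OO_{X\cap H,x})\leq s$ for
all $x\in X\cap H$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Theorem~\ref{thm: semicont} gives an $e$ such that
$\{\dfpt<\lambda\}=\{d_e^X<\lambda\}$ in $X$. Take $H\in U_e$. At a point $x\in H$ of this
set,
\[
\dfpt(\OO_{X\cap H,x})\leq d_e^{X\cap H}(x)\leq d_e^X(x)<\lambda.
\]
For (2), take $H\in\bigcap_eU_e$ and let $e\to\infty$ in Theorem~\ref{thm: Bertini}.

For (3), note that for a general $H$ the local rings of $X\cap H$ are F-pure, Gorenstein, and
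of embedding dimension at most $n$. By Theorem~\ref{thm: finite}, their defects lie in a
finite set $\Sigma$ that depends only on $p$ and $n$. Choose $\lambda>s$ with
$\Sigma\cap(s,\lambda)=\emptyset$ and apply (1).
\end{proof}

This completes the proof of Theorem~\ref{ThmA}.

\section{Further remarks}\label{sect: last}

\subsection{Finitely generated anticanonical covers}
In the body of \cite{DNS}, constructibility is stated for normal Cohen--Macaulay rings with a
finitely generated anticanonical cover. Our argument extends to that setting.

\begin{proposition}\label{prop: anticanonical}
Let $R$ be a normal F-pure ring such that $\bigoplus_{j\geq0}\omega^{(-j)}$ is a finitely
generated $R$-algebra. Then the conclusion of Theorem~\ref{thm: constructible} holds for
$\Spec(R)$.
\end{proposition}

\begin{proof}
We may assume that $R$ is a domain and $\omega$ is a fractional ideal. Let $a_1,\dots,a_s$ be
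homogeneous generators of the algebra, of positive degrees $r_1,\dots,r_s$, and put
$r=r_1+\dots+r_s$. The proofs of Theorems~\ref{thm: finite} and~\ref{thm: constructible} used
the isomorphism $\omega^{(r)}\cong R$ only to obtain \eqref{eq: periodic}. So it suffices to
check \eqref{eq: periodic} over each local ring of $R$, and we now assume that $R$ is local.

Let $n>r$ and $0\neq\xi\in E_{qn}$. By local duality, $a\xi\in E_1$ is nonzero for some
$a\in\omega^{(1-qn)}$, and we may take $a$ to be a monomial in the $a_i$. Its degree is
$qn-1\geq qr$, so some $a_i$ occurs in it with exponent at least $q$. Thus $a_i^q\xi\neq0$
for some $i$.

Applying this to the multiples of $\eta^q$, where $\eta\in E_n$, we get
$\ord(\eta^q)=\max_i\ord((a_i\eta)^q)$. Hence $v(\eta)=\max_iv(a_i\eta)$. Since
$a_i\eta\in E_{n-r_i}$ and $1\leq n-r_i<n$, induction on $n$ gives \eqref{eq: periodic}.
\end{proof}

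\subsection{The embedding dimension}
The function $\p\mapsto\edim(R_\p)-\fpt(R_\p)$ is also studied in \cite{DNS}. The module of
absolute K\"ahler differentials $\Omega_R$ is finitely generated, and the conormal sequence
\cite[Theorem~25.2]{Matsumura} gives
\[
\dim_{k(\p)}(\Omega_R\otimes_Rk(\p))=\edim(R_\p)+\alpha(\p).
\]
The left-hand side is upper semi-continuous, so it can replace $\gamma$ in
Corollary~\ref{cor: approx}. It follows that this function is upper semi-continuous as well.
Under the hypotheses of Theorem~\ref{thm: constructible} or
Proposition~\ref{prop: anticanonical}, it takes finitely many values.

\end{document}
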